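\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\colim}{colim}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\RHomc}{\mathbf{R}\mathrm{Hom}_c}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\RQ}{\mathbf{R}Q}
\newcommand{\Rw}{\mathbf{R}\omega}
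\newcommand{\opp}{{\mathrm{op}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\fp}{\mathfrak{p}}

\title[When kernels exist]{When noncommutative projective schemes have kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative projective schemes, derived categories, Fourier--Mukai transforms, local cohomology}

\begin{document}

\begin{abstract}
Ballard and Farman described the continuous functors between derived categories of two noncommutative projective schemes by kernels on the product, for Noetherian algebras satisfying a $\chi$ condition. We remove the Noetherian hypothesis on the source and all hypotheses but finite generation on the target, and we prove a converse. This determines exactly which Noetherian algebras admit such a description. In finite cohomological dimension they are those with a balanced dualizing complex. Among Ext-finite algebras of finite global dimension, the description characterizes Artin--Schelter regularity. For a na\"ive blowup of the plane, the categories of kernels and of functors are not even abstractly equivalent.
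\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Eilenberg and Watts, a colimit-preserving functor between module categories is the tensor product with a unique bimodule. To\"en found the derived and global form of this fact \cite{Toen}. We write $\dD$ for the dg-enhancement of a derived category $\D$, and $\RHomc$ for the dg-category of continuous quasi-functors.

\begin{theorem}[To\"en]
For quasi-compact separated schemes $X$ and $Y$ over a field, there is a quasi-equivalence
\[
\dD(\Qcoh X\times Y)\simeq \RHomc\big(\dD(\Qcoh X),\dD(\Qcoh Y)\big).
\]
\end{theorem}

In the projective geometry of Artin and Zhang \cite{AZ}, the category $\Qcoh X$ becomes the category $\QGr A$ of graded modules modulo torsion over a connected graded algebra $A$. Let $\pi$ be the quotient functor and $\omega$ its right adjoint. Ballard and Farman \cite{BF} attach to an object $P$ of $\dD(\QGr A^\opp\otimes_kB)$ the integral transform
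\[
\Phi_P(\mathcal M)=\pi_B\big(\Rw P\Lot_\A\Rw\mathcal M\big).
\]
We say that $(A,B)$ \textbf{has kernels} if every $\Phi_P$ is continuous and
\[
\Phi\colon\dD(\QGr A^\opp\otimes_kB)\to\RHomc\big(\dD(\QGr A),\dD(\QGr B)\big)
\]
is a quasi-equivalence. The main theorem of \cite{BF} states that this is so when $A$ and $B$ are both Noetherian and both satisfy, on each side, the condition $\chi^\circ$ for the free module of rank one. Mizuno \cite{Mizuno} has since developed the theory of these transforms for Noetherian locally finite algebras with balanced dualizing complexes.

It is natural to ask which of these hypotheses are needed. Call $A$ \textbf{balanced} if its structure sheaf $\cO=\pi A$ is compact on both sides, and its local cohomology on either side is torsion on the other side (Definition~\ref{def:balanced}). No chain condition is involved. Our main result is the following.

\begin{theorem}\label{thm:main}
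Let $A$ and $B$ be finitely generated connected graded algebras over a field $k$.
\begin{enumerate}
\item If $A$ is balanced, then $(A,B)$ has kernels.
\item Suppose that $(A,B)$ has kernels and $\dim_kB=\infty$. Then $A$ is balanced in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ is Noetherian;
\item[(b)] $A$ is Ext-finite and of finite global dimension;
\item[(c)] $A$ is Ext-finite, $B=A$, and the diagonal represents the identity.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $B$ is finite-dimensional, both sides of $\Phi$ are zero. The diagonal of a balanced algebra does represent the identity, so (c) completes a criterion valid for all Ext-finite algebras. In the other two cases the criterion takes a familiar form.

\begin{corollary}\label{cor:main}
Let $B$ be any infinite-dimensional finitely generated connected graded algebra.
\begin{enumerate}
\item If $A$ is Noetherian and of finite cohomological dimension on both sides, then $(A,B)$ has kernels if and only if $A$ has a balanced dualizing complex.
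\item If $A$ is Ext-finite and of finite global dimension, then $(A,B)$ has kernels if and only if $A$ is Artin--Schelter regular.
\end{enumerate}
\end{corollary}

Regularity is meant without growth or chain conditions. So kernels exist for the non-Noetherian regular algebras of \cite{Zhang}, whatever the target. They do not exist for the Noetherian algebras of Stafford and Zhang \cite{SZ}, which fail $\chi$. One might hope to rescue the statement by changing the formula for $\Phi$. In general this cannot be done.

\begin{theorem}\label{thm:blowup}
There is a Noetherian connected graded domain $A$ over $\mathbf C$, of finite cohomological dimension on both sides, such that for $B=\mathbf C[t]$ the dg-categories
\[
\dD(\QGr A^\opp\otimes B)\quad\text{and}\quad\RHomc\big(\dD(\QGr A),\dD(\QGr B)\big)
\]
are not quasi-equivalent.
\end{theorem}

For Noetherian $A$, the torsion condition in the definition of balance is exactly the hypothesis $\chi^\circ$ of \cite{BF}. Compactness of $\cO$ is not listed as a hypothesis there, but it is used in the proof, and Theorem~\ref{thm:main}(2) shows that it cannot be avoided; see Remark~\ref{rem:compact}.

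The proof of part (1) rests on the symmetry of derived torsion, an idea of Van den Bergh \cite{VdB} generalized by Vyas and Yekutieli \cite{VY} and used in \cite{BF}. The converse takes more work. We identify the inverse of $\Phi$, and turn the fact that it preserves coproducts into a uniform bound on a completion functor. For Noetherian algebras we then test this functor against the Goldie quotient rings of prime factors. The algebra in Theorem~\ref{thm:blowup} is one of those constructed by Rogalski \cite{Rogalski} and by Keeler, Rogalski and Stafford \cite{KRS}. Two points that we have not settled are recorded at the end.

\subsection{Conventions}
The algebras $A$ and $B$ are always connected graded and finitely generated over $k$, so their ideals $A_{\geq n}$ and $B_{\geq n}$ are finitely generated on each side. Modules are graded, and are left modules unless we say otherwise. The internal degree is called the weight. Noetherian means left and right Noetherian. The symbols $\RHom_A$, $\Ext_A$ and $\Hom_k$ denote the sums over all weights.

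\section{Background on dg-categories}

A quasi-functor is \textbf{continuous} if it preserves coproducts in the homotopy category. We use the following standard facts.

\begin{theorem}\label{thm:dg}
Let $\A$ and $\mathcal B$ be small dg-categories, and let $\mathcal C$ be the derived dg-category of a small dg-category or of a Grothendieck category.
\begin{enumerate}
\item $\RHom(\A,\dD(\mathcal B))\simeq\dD(\A^\opp\otimes\mathcal B)$.
\item Restriction $\RHomc(\dD(\A),\mathcal C)\to\RHom(\A,\mathcal C)$ is a quasi-equivalence.
\item For a dg-quotient $\mathcal E/\mathcal T$, composition with the quotient functor identifies $\RHom(\mathcal E/\mathcal T,\mathcal C)$ with the full dg-subcategory of $\RHom(\mathcal E,\mathcal C)$ of quasi-functors that annihilate $\mathcal T$.
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite[\S\S6--7]{Toen}, and \cite{LR} for well generated targets. For (3) see \cite[\S1.6]{Drinfeld}. We also record a small observation that will be used several times.

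\begin{lemma}\label{lem:orth}
Let $L$ be an exact endofunctor of a triangulated category and $\eta\colon\Id\to L$ a natural transformation. If $LZ=0$ and $\eta_Y$ is invertible, then $\Hom(Z[i],Y)=0$ for all $i$.
\end{lemma}

\begin{proof}
For $f\colon Z[i]\to Y$, the map $\eta_Yf$ factors through $L(Z[i])=0$.
\end{proof}

\section{Background on noncommutative projective schemes}

\subsection{Torsion and localization}
An element of an $A$-module is \textbf{torsion} if some $A_{\geq n}$ kills it, and $\tau M$ denotes the torsion submodule of $M$. A complex is \textbf{torsion} if its cohomology is. It is \textbf{local} if it is right orthogonal to all torsion complexes.

The functor $\pi\colon\D(\Gr A)\to\D(\QGr A)$ is the quotient by the torsion complexes. Its right adjoint $\Rw$ is fully faithful, with image the local complexes. Put $\RQ_A=\Rw\circ\pi$. Every complex $M$ lies in a unique \textbf{localization triangle} $T\to M\to\RQ_AM$, with $T$ torsion and $\RQ_AM$ local. If $M$ is bounded below, so are the other two terms. The same holds for any localizing subcategory of a Grothendieck category.

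\begin{lemma}\label{lem:devissage}
\begin{enumerate}
\item A bounded below complex $M$ is local if and only if $\RHom_A(k,M)=0$.
\item If $N$ is a right module with $N\Lot_Ak=0$, then $N\Lot_AT=0$ for every torsion complex $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\RHom_A(k,M)=0$. The first term $T$ of the localization triangle also has $\RHom_A(k,T)=0$. If $T\neq0$, its lowest cohomology has nonzero socle, which is impossible. The other implication is clear.

(2) Extensions and filtered colimits give the claim for torsion modules, hence for bounded $T$. For $T$ bounded above, use that $N\Lot_A-$ preserves $\D^{\leq n}$. Any $T$ is the homotopy colimit of its bounded above truncations.
\end{proof}

For an infinite sequence $w=(x_1,x_2,\dots)$ drawn from a fixed finite set of homogeneous generators of $B$, together with a starting weight $j$, define the \textbf{stalk} of a $B$-module $M$ by
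\[
M_w=\colim\big(M_j\xrightarrow{x_1}M_{j+|x_1|}\xrightarrow{x_2}\cdots\big).
\]
Taking a stalk is exact and commutes with direct sums.

\begin{lemma}\label{lem:stalk}
A complex of $B$-modules is torsion if and only if all its stalks are acyclic.
\end{lemma}

\begin{proof}
By exactness we need only treat modules. Torsion elements die in every stalk. If a homogeneous element $m$ is not torsion, the words in the generators that do not kill $m$ form an infinite, finitely branching tree. K\"onig's lemma provides an infinite branch $w$, and $m$ survives in $M_w$.
\end{proof}

\subsection{Bi-bi modules}
As in \cite{BF}, a \textbf{bi-bi module} is a $\Z^2$-graded module $P$ over $A^\opp\otimes_kB$. Its rows $P_{i,*}$ are left $B$-modules and its columns $P_{*,j}$ are right $A$-modules. Besides left torsion and right torsion, we have \textbf{bitorsion} elements, those with $B_{\geq n}pA_{\geq n}=0$ for some $n$. The category $\QGr A^\opp\otimes_kB$ is the quotient by the bitorsion modules.

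The three kinds of torsion define left local, right local and \textbf{bilocal} complexes. We write $\RQ_B$ for the left localization. The functor taking a row has an exact left adjoint, and both preserve left torsion. It therefore preserves left localization triangles. So a complex is left local exactly when its rows are local. Likewise it is right local exactly when its columns are local. The same remarks apply to $\Z$-graded $A$-bimodules.

Let $\A$ be the category of the free modules $A(i)$, so that $\dD(\A)=\dD(\Gr A)$. For a left $A$-module $M$, the $B$-module $P\otimes_\A M$ has $j$-th piece $(P_{*,j}\otimes_AM)_0$. Thus $P\otimes_\A A(i)=P_{i,*}$.

For a complex $H$ of graded $A$-bimodules, we form the bi-bi complexes $P\Lot_AH$ and $\RHom_{A^\opp}(H,P)$ column by column. The rows of the first are the complexes $P\Lot_\A H(i)$. If $P$ is left torsion, then $P\Lot_\A M$ is torsion for every $M$, since the $A(i)$ generate $\D(\Gr A)$.

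The \textbf{diagonal} is the bi-bi module with $\Delta_{i,j}=A_{i+j}$. We say that it \textbf{represents the identity} if the transformation $\Id\to\Phi_{\pi\Delta}$ induced by $\Delta\to\Rw\pi\Delta$ is invertible.

\subsection{Balanced algebras}
Let
\[
\Gamma\to A\to E\qquad\text{and}\qquad\Gamma'\to A\to E'
\]
be the left and the right localization triangles of the bimodule $A$. Their first terms compute the local cohomology of $A$ on the two sides.

\begin{definition}\label{def:balanced}
The algebra $A$ is \textbf{balanced} if the following hold.
\begin{itemize}
\item[(B1)] The object $\cO=\pi A$ is compact in $\D(\QGr A)$ and in $\D(\QGr A^\opp)$.
\item[(B2)] The complex $\Gamma$ is right torsion, and $\Gamma'$ is left torsion.
\end{itemize}
\end{definition}

Since $\Gamma\Lot_AM$ is torsion, the map $M\to\RQ_AM$ factors naturally through a map
\[
\mu_M\colon E\Lot_AM\to\RQ_AM,
\]
which is invertible for $M=A(i)$. We have $H^n(\RQ_AM)_i=\Hom(\cO(-i),\pi M[n])$. Hence the following three conditions are equivalent: $\cO$ is compact in $\D(\QGr A)$; the functor $\RQ_A$ is continuous; $\mu$ is invertible.

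\begin{lemma}\label{lem:bitorsion}
Suppose that $\cO$ is compact in $\D(\QGr A^\opp)$. If $Z$ is a bitorsion complex, then $Z\Lot_AE'$ is left torsion.
\end{lemma}

\begin{proof}
Each stalk $Z_w$ is a torsion complex of right $A$-modules. So
\[
(Z\Lot_AE')_w=Z_w\Lot_AE'\cong\RQ_{A^\opp}Z_w=0,
\]
and Lemma~\ref{lem:stalk} applies.
\end{proof}

Recall that $A$ is \textbf{Ext-finite} if $k$ has a resolution by finitely generated free modules. This condition is left-right symmetric, and it holds if $A$ is Noetherian on one side. We say that $A$ has \textbf{finite cohomological dimension} if $\mathbf R^i\omega=0$ for $i\gg0$. The next lemma is essentially contained in \cite[\S4]{VdB} and \cite[\S4]{BV}.

\begin{lemma}\label{lem:extfinite}
Let $A$ be Ext-finite.
\begin{enumerate}
\item If $I$ is a bounded below complex of injectives, then $\tau I\to I\to I/\tau I$ is its localization triangle. In particular $H^i(\Gamma')=\colim_n\Ext^i_{A^\opp}(A/A_{\geq n},A)$.
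\item If a complex of bimodules $Z$ is bounded below and left torsion, then $\RHom_{A^\opp}(k,Z)$ is left torsion.
\item The following are equivalent: $\Gamma'$ is left torsion; every $\Ext^i_{A^\opp}(k,A)$ is left torsion; $k\Lot_AM=0$ for every torsion-free injective module $M$.
\item If $A$ has finite cohomological dimension, then $\cO$ is compact in $\D(\QGr A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F$ be the minimal free resolution of $k$. For $n\geq1$, the weight truncation $F/F_{\geq n}$ also resolves $k$. For an injective module $I$ we have $\Hom_A(F,\tau I)=\colim_n\Hom_A(F/F_{\geq n},I)$. Hence $\RHom_A(k,I/\tau I)=0$. Now apply Lemma~\ref{lem:devissage}(1).

(2) In any one cohomological degree, the resolution of $k$ can be replaced by a bounded complex of finitely generated free modules.

(3) The second condition implies the first by (1) and induction on length. The first implies the second by (2), since $\RHom_{A^\opp}(k,A)=\RHom_{A^\opp}(k,\Gamma')$. The last two are equivalent because $\Tor_i^A(k,M)=\Hom_A(\Ext^i_{A^\opp}(k,A),M)$ for injective $M$.

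(4) By Lemma~\ref{lem:devissage}(1), a direct sum of local complexes in $\D^{\geq0}$ is local. So each $\mathbf R^i\omega$ commutes with direct sums. In finite cohomological dimension, $\Rw$ can be computed on any complex of $\omega$-acyclic objects, and is therefore continuous.
\end{proof}

\begin{remark}\label{rem:compact}
If $A$ is Noetherian, the modules $\Ext^i_{A^\opp}(k,A)$ and $\Ext_A^i(k,A)$ are finitely generated. They are then torsion exactly when they vanish in large weights, so (B2) is the condition $\chi^\circ$ imposed in \cite{BF}.

The proof in \cite{BF} also uses (B1), which is deduced there from Ext-finiteness. For unbounded complexes, that deduction needs more, for example finite cohomological dimension. To see this, let $R=k[t,e]/(e^2)$ and let $A=R\oplus(R/eR)u$, where $uA_{\geq1}=0$ and all generators have weight one. Then $A$ is left Noetherian, hence Ext-finite. Its category $\QGr A$ is that of modules over $k[\epsilon]/(\epsilon^2)$, and $\cO$ corresponds to $k[\epsilon]/(\epsilon^2)\oplus k$, which is not compact.
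\end{remark}

\section{Derived Morita theory for balanced algebras}

\subsection{The internal Hom in general}\label{sec:general}
We compare two full subcategories of the derived category of bi-bi modules, each with its induced enhancement:
\begin{align*}
\sL&=\{P : P\text{ is bilocal}\},\\
\sK&=\{Y : Y\text{ is left local, and }Y\Lot_\A T\text{ is torsion for every torsion complex }T\}.
\end{align*}
The first is identified with $\dD(\QGr A^\opp\otimes_kB)$ by $\Rw$. The second describes the functors, with no hypothesis on $A$ or $B$.

\begin{proposition}\label{prop:general}
There is a quasi-equivalence $\sK\simeq\RHomc(\dD(\QGr A),\dD(\QGr B))$. It takes $Y$ to the functor $\pi M\mapsto\pi_B(Y\Lot_\A M)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:dg}(1) and (2), continuous quasi-functors $\dD(\Gr A)\to\dD(\QGr B)$ correspond to bi-bi complexes $Y$ with local rows. The one corresponding to $Y$ is $\pi_B(Y\Lot_\A-)$, since this functor is continuous and has the right restriction to $\A$. By Theorem~\ref{thm:dg}(3), those that descend to $\dD(\QGr A)$ are given by $\sK$. A quasi-functor on $\dD(\QGr A)$ is continuous exactly when its composite with $\pi$ is.
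\end{proof}

For a bi-bi complex $Z$, put
\[
\phi Z=\RQ_B(Z\Lot_AE),
\]
and let $\eta_Z\colon Z\to\phi Z$ be the natural map. For $Y\in\sK$ the complex $Y\Lot_A\Gamma$ is left torsion, so $\eta_Y$ is invertible. Now let $P\in\sL$ and suppose that $\Phi_{\pi P}$ is continuous. Since $\Rw\cO(i)=E(i)$, the object of $\sK$ corresponding to $\Phi_{\pi P}$ is $\phi P$. So if $(A,B)$ has kernels, then $\phi$ restricts to an equivalence $\sL\to\sK$.

\subsection{The quasi-equivalence}

\begin{theorem}\label{thm:sufficient}
If $A$ is balanced, then $\sK=\sL$ for every $B$. Consequently $(A,B)$ has kernels. Moreover, the diagonal of $A$ represents the identity.
\end{theorem}

\begin{proof}
By (B1), the functor $E\Lot_A-$ annihilates left torsion complexes and $-\Lot_AE'$ annihilates right torsion complexes. By (B2), we get $E\Lot_A\Gamma'=0=\Gamma\Lot_AE'$. Hence
\[
\Gamma'\cong\Gamma\Lot_A\Gamma'\cong\Gamma
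\]
as complexes of bimodules.

Let $P\in\sL$. Its columns are local, so $P\Lot_A\Gamma'=0$. A torsion complex $T$ is isomorphic to $\Gamma\Lot_AT$, so $P\Lot_\A T=0$. Thus $P\in\sK$.

Conversely, let $Y\in\sK$ and let $Z$ be the cone of $Y\to\Rw\pi Y$. Then $Z$ is bitorsion, and it lies in $\sK$ by the previous paragraph. So $Z\Lot_A\Gamma'\cong Z\Lot_A\Gamma$ is left torsion. By Lemma~\ref{lem:bitorsion}, so is $Z\Lot_AE'$. Therefore $Z$ is both left torsion and left local, and $Z=0$.

This proves $\sK=\sL$. The functor attached to $P\in\sL$ by Proposition~\ref{prop:general} takes $\mathcal M=\pi\Rw\mathcal M$ to $\pi_B(P\Lot_\A\Rw\mathcal M)$, so it is $\Phi_{\pi P}$. Hence $(A,B)$ has kernels.

Finally, take $B=A$. The left localization $\RQ_A\Delta$ lies in $\sK$ and corresponds to the identity functor. Being bilocal, it equals $\Rw\pi\Delta$.
\end{proof}

The Morita statement of \cite{BF} extends accordingly.

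\begin{corollary}
Suppose that there is a $k$-linear exact equivalence $\D(\QGr A)\simeq\D(\QGr B)$. Then $\pi_B(Y\Lot_\A\Rw(-))$ is an equivalence for some $Y\in\sK$. If $A$ is balanced, then $\Phi_P$ is an equivalence for some $P\in\D(\QGr A^\opp\otimes_kB)$.
\end{corollary}

\begin{proof}
The derived category of a Grothendieck category has a unique enhancement \cite{CS}. So the two derived dg-categories are quasi-equivalent. Apply Proposition~\ref{prop:general} and Theorem~\ref{thm:sufficient}.
\end{proof}

\section{The converse}

In \S\S\ref{sec:inverse}--\ref{sec:smooth} we assume that $A$ is Ext-finite, that $\dim_kB=\infty$, and that $(A,B)$ has kernels. In particular the module $B$ is not torsion.

\subsection{The inverse of the quasi-equivalence}\label{sec:inverse}

\begin{lemma}\label{lem:G}
The complex $G=\RQ_B(B\otimes_kE')$ is bilocal.
\end{lemma}

\begin{proof}
The columns of $B\otimes_kE'$ are finite sums of copies of $E'$, so $\RHom_{A^\opp}(k,-)$ annihilates this complex. The cone of its map to $G$ is left torsion and bounded below. By Lemma~\ref{lem:extfinite}(2), the complex $\RHom_{A^\opp}(k,G)$ is left torsion. It is also left local, by adjunction, and hence zero. So $G$ is right local.

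The cone of $G\to\Rw\pi G$ is now bounded below, bitorsion, left local and right local. If it were nonzero, its lowest cohomology would be a nonzero bitorsion module with neither left nor right torsion. There is no such module.
\end{proof}

For $Y\in\sK$ define
\[
\Lambda Y=\RHom_{A^\opp}(\Gamma',Y).
\]
The next lemma shows that this completion of $Y$ measures the failure of $Y$ to be bilocal.

\begin{lemma}\label{lem:Lambda}
Let $Y\in\sK$.
\begin{enumerate}
\item $\Lambda Y\Lot_\A M$ is torsion for every local complex $M$.
\item If $\Lambda Y$ is bitorsion, then $Y$ is bilocal.
\item If $Y=\RQ_B(\bigoplus_nY_n)$ with $Y_n\in\sK$, then the cone of $\bigoplus_n\Lambda Y_n\to\Lambda Y$ is bitorsion. If (B1) holds, this cone is left torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=\phi P$ with $P\in\sL$, and let $C$ be the cone of $\eta_P\colon P\to Y$.

The map $\pi_B(P\Lot_\A\mu_M)$ is a transformation between continuous functors of $M$, because $\Phi_{\pi P}$ is continuous. It is invertible for $M=A(i)$, hence for all $M$. If $M$ is local, the composite $M\to E\Lot_AM\to\RQ_AM$ is invertible. It follows that $C\Lot_\A M$ is torsion for every local $M$.

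Taking $M=E(i)$ gives $\phi C=0$. By Lemma~\ref{lem:orth}, the complex $C$ is left orthogonal to $\sK$. This holds for every $P\in\sL$. So for $P'\in\sL$, the second map in
\[
\Hom(P',P)\xrightarrow{\ \phi\ }\Hom(\phi P',Y)\xrightarrow{\ \eta_{P'}^*\ }\Hom(P',Y)
\]
is bijective. The first is bijective because $\phi$ is an equivalence. The composite is $f\mapsto\eta_Pf$. Hence $C$ is right orthogonal to $\sL$.

By Lemma~\ref{lem:G}, the complex $C$ receives no nonzero maps from shifts and twists of $G$. As $C$ is left local, this says that $\RHom_{A^\opp}(E',C)=0$. Also $\RHom_{A^\opp}(\Gamma',P)=0$, since $P$ is right local. Therefore the triangle $P\to Y\to C$ is isomorphic to
\[
\RHom_{A^\opp}(E',Y)\to Y\to\Lambda Y,
\]
and $\RHom_{A^\opp}(E',-)$ is a quasi-inverse of $\phi\colon\sL\to\sK$. This proves (1).

If $C$ is bitorsion, then $C\to P[1]$ is zero, so $C$ is a summand of $Y$. But $\Hom(C,Y)=0$. So $C=0$, which proves (2).

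In (3), the complex $Y$ is the coproduct of the $Y_n$ in $\sK$. Put $P_n=\RHom_{A^\opp}(E',Y_n)$. An equivalence preserves coproducts, so the cone $Z$ of $\bigoplus P_n\to P$ is bitorsion. If (B1) holds, then $Z$ is also right local, so $Z\cong Z\Lot_AE'$ is left torsion by Lemma~\ref{lem:bitorsion}. The cone of $\bigoplus Y_n\to Y$ is left torsion, and (3) follows.
\end{proof}

\subsection{A uniform bound}
A homogeneous class $f\in H^*(\Lambda Y)$ is a morphism from $\Gamma'$ to a shift and twist of a column of $Y$. The class $fa$ is obtained by precomposing $f$ with left multiplication by $a$ on $\Gamma'$.

\begin{lemma}\label{lem:uniform}
There exist a bounded complex $K$ of finitely generated free right $A$-modules, a morphism $\kappa\colon K\to\Gamma'$ and an integer $n$ with the following property. For every $Y\in\sK$ and every homogeneous $f\in H^*(\Lambda Y)$,
\[
f\circ\kappa=0\quad\Longrightarrow\quad B_{\geq n}\,f\,A_{\geq n}=0.
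\]
If (B1) holds, the conclusion can be strengthened to $B_{\geq n}f=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extfinite}(1), the cohomology of $\Gamma'$ has countable dimension. So $\Gamma'$ has a semi-free resolution $F$ over $A^\opp$ with a countable basis. Write $F$ as the union of subcomplexes $K_1\subset K_2\subset\cdots$, each spanned by finitely many basis elements.

Suppose that no pair $(K_n,n)$ works. Then there are $Y_n\in\sK$ and classes $f_n\in H^*(\Lambda Y_n)$ that vanish on $K_n$ and satisfy $B_{\geq n}f_nA_{\geq n}\neq0$. After shifting and twisting $Y_n$, each $f_n$ has degree $0$ and weight $(0,0)$. Since $F/K_n$ is semi-free, we can represent $f_n$ by a chain map $F\to(Y_n)_{*,0}$ that is zero on $K_n$.

Every element of $F$ is killed by almost all of these chain maps. They therefore assemble to a map into $\bigoplus Y_n$, and give a class $f\in H^0(\Lambda Y)$, where $Y=\RQ_B(\bigoplus Y_n)$. The projections extend to maps $p_n\colon Y\to Y_n$, and $p_nf=f_n$.

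By Lemma~\ref{lem:Lambda}(3), there is an $r$ such that $B_{\geq r}fA_{\geq r}$ lies in the image of $\bigoplus H^0(\Lambda Y_n)$. Each element of that image is killed by almost all $p_n$, and the bimodule $B_{\geq r}fA_{\geq r}$ is finitely generated. So $B_{\geq r}f_nA_{\geq r}=0$ for $n\gg0$, a contradiction. If (B1) holds, the same argument applies with the factors $A_{\geq n}$ and $A_{\geq r}$ omitted.
\end{proof}

This bound reduces the whole problem to one half of (B2).

\begin{proposition}\label{prop:half}
If $\Gamma'$ is left torsion, then $A$ is balanced.
\end{proposition}

\begin{proof}
The complex $\RHom_{A^\opp}(K,\Gamma')$ is left torsion, so $A_{\geq s}\kappa=0$ for some $s$. Let $Y\in\sK$ and $f\in H^*(\Lambda Y)$. Then $(fa)\circ\kappa=0$ for all $a\in A_{\geq s}$. By Lemma~\ref{lem:uniform}, the complex $\Lambda Y$ is bitorsion, so $\sK\subset\sL$ by Lemma~\ref{lem:Lambda}(2). For $P\in\sL$, the objects $P$ and $\phi P$ of $\sL$ have isomorphic images under the equivalence $\phi$, since $\eta_{\phi P}$ is invertible. Hence $P\cong\phi P$, and $\sK=\sL$.

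In particular $G\in\sK$. So for a left torsion complex $T$, the complex $B\otimes_k(E'\Lot_AT)$ is left torsion. As $B$ is not torsion,
\begin{equation}\label{eq:left}
E'\Lot_AT=0\quad\text{for all left torsion }T.
\end{equation}
Next let $T'$ be right torsion, and put $N=T'\Lot_AE'$. This complex is right torsion, because $T'$ and $T'\Lot_A\Gamma'$ are. By \eqref{eq:left}, the complex $\RQ_B(B\otimes_kN)$ lies in $\sK=\sL$. It is also bitorsion, hence zero. Thus
\begin{equation}\label{eq:right}
T'\Lot_AE'=0\quad\text{for all right torsion }T'.
\end{equation}

Since $\Gamma'$ is torsion on both sides, we get $\Gamma'\Lot_AE'=0=E'\Lot_A\Gamma'$. Apply Lemma~\ref{lem:orth} to the functor $E'\Lot_A-$. With \eqref{eq:left}, it shows that $E'\Lot_AM$ is local for every $M$. As $\Gamma'\Lot_AM$ is torsion, we conclude that $\RQ_A\cong E'\Lot_A-$. In the same way \eqref{eq:right} gives $\RQ_{A^\opp}\cong-\Lot_AE'$. Both functors are continuous, which is (B1).

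Finally, $\Gamma'\to A\to E'$ is now also the left localization triangle of $A$. So $\Gamma\cong\Gamma'$, which gives (B2).
\end{proof}

To verify the hypothesis of Proposition~\ref{prop:half} we use explicit objects of $\sK$. Fix a nonzero torsion-free injective $B$-module $J$, for instance the injective hull of $B/\tau B$. For a torsion-free injective $A$-module $M$, let $Y_M=\Hom_k(M,J)$. This is the bi-bi module with pieces $\Hom_k(M_{-i},J_j)$.

\begin{lemma}\label{lem:test}
Every product of twists of $Y_M$ lies in $\sK$. Moreover,
\[
H^i(\Lambda Y_M)=\Hom_k(V^i,J),\qquad\text{where }V^i=H^{-i}(\Gamma'\Lot_AM),
\]
and these modules have no left torsion.
\end{lemma}

\begin{proof}
The rows of such a product $Y$ are products of twists of $J$, so $Y$ is left local. By Ext-finiteness, $-\Lot_Ak$ commutes with products of modules, and
\[
Y_M\Lot_Ak=\Hom_k(\RHom_A(k,M),J)=0.
\]
So $Y\in\sK$ by Lemma~\ref{lem:devissage}(2). The formula is tensor-Hom adjunction, and the last claim holds because $J$ is torsion-free.
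\end{proof}

\subsection{Noetherian algebras}
We need the graded Goldie theorem \cite{GS}: the homogeneous regular elements of a Noetherian graded prime ring form an Ore set on both sides, and the ring of fractions is graded simple.

\begin{lemma}\label{lem:goldie}
Let $A$ be Noetherian and let $\fp$ be a graded prime of infinite codimension. Let $S$ be the graded ring of fractions of $A/\fp$. Then $S$ is local as a left $A$-module, and $T'\Lot_AS=0$ for every right torsion complex $T'$.
\end{lemma}

\begin{proof}
The ring $A/\fp$ is not graded simple, so it has a homogeneous regular element of positive weight. Hence tensoring with $S$ over $A/\fp$, on either side, annihilates finite-dimensional modules. The modules $\Tor_i^A(k,A/\fp)$ are finite-dimensional, and $S$ is flat over $A/\fp$. So $k\Lot_AS=0$, and by symmetry $S\Lot_Ak=0$. It follows that $\RHom_A(k,S)=\RHom_S(S\Lot_Ak,S)=0$. Both claims now follow from Lemma~\ref{lem:devissage}.
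\end{proof}

\begin{proposition}\label{prop:noetherian}
If $A$ is Noetherian, then $\Gamma'$ is left torsion.
\end{proposition}

\begin{proof}
Fix a torsion-free injective module $M$. We claim that each $V^i$ is killed by some $A_{\geq r}$.

The complex $K$ is bounded and $Y_M$ is a module. So for $|i|\gg0$, every class in $H^i(\Lambda Y_M)$ vanishes on $K$. By Lemmas~\ref{lem:uniform} and~\ref{lem:test}, we have $A_{\geq n}V^i=0$ for these $i$. If the claim fails, there is therefore a largest $m$ such that the annihilator of $V^m$ has infinite codimension.

Choose a graded submodule $U\subset V^m$ whose annihilator $\fp$ is maximal subject to having infinite codimension. We check that $\fp$ is prime. Suppose that $II'\subset\fp$, for graded ideals $I$ and $I'$ strictly containing $\fp$. Then $I$ kills $I'U$, so maximality gives $A_{\geq s}I'U=0$ for some $s$. Thus $I'/\fp$ is a finitely generated torsion left module, and so it is finite-dimensional. Hence $I'$ kills $A_{\geq t}U$ for large $t$. Maximality now gives $A_{\geq s'}A_{\geq t}U=0$ for some $s'$. This contradicts the infinite codimension of $\fp$.

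Let $S$ be the graded ring of fractions of $A/\fp$. Index a product by the nonzero homogeneous elements $f$ of $\Hom_k(U,J)$, writing $|f|\in\Z^2$ for the weight of $f$, and put
\[
Y=\prod_fY_M(|f|),\qquad W=\prod_f\Hom_k(U,J)(|f|),\qquad\xi=(f)_f\in W_{0,0}.
\]
Then $Y\in\sK$ by Lemma~\ref{lem:test}, and $W\fp=0$. Since $\Lambda$ commutes with products, $W$ is a quotient of $H^m(\Lambda Y)$, and $H^i(\Lambda Y)$ is right torsion for $i>m$. By Lemma~\ref{lem:goldie},
\[
H^m(\Lambda Y\Lot_AS)=H^m(\Lambda Y)\otimes_AS.
\]
The left side is left torsion, by Lemma~\ref{lem:Lambda}(1). So $W\otimes_AS$ is left torsion, and $B_{\geq r}\xi\otimes1=0$ for some $r$.

Pick homogeneous elements $x\in J$ and $b\in B_{\geq r}$ with $bx\neq0$. As $b\xi\otimes1=0$, there is a homogeneous $a\in A$, regular modulo $\fp$, with $b\xi a=0$. That is, $bfa=0$ for every $f$. But $a\notin\fp$, so $au\neq0$ for some homogeneous $u\in U$. Choosing $f$ with $f(au)=x$ gives $(bfa)(u)=bx\neq0$. This contradiction proves the claim.

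So $\Lambda Y_M$ is right torsion, and $Y_M$ is bilocal by Lemma~\ref{lem:Lambda}(2). Therefore
\[
0=\RHom_{A^\opp}(k,Y_M)=\Hom_k(k\Lot_AM,J).
\]
Thus $k\Lot_AM=0$, and Lemma~\ref{lem:extfinite}(3) finishes the proof.
\end{proof}

\subsection{Algebras of finite global dimension}\label{sec:smooth}
Suppose that $A$ has global dimension $d<\infty$. Then (B1) holds, by Lemma~\ref{lem:extfinite}(1) and (4). The right module $k$ is perfect, so there is a least $c\leq d$ with $\Ext^c_{A^\opp}(k,A)\neq0$. The following lemma does not use the existence of kernels.

\begin{lemma}\label{lem:depth}
If $\Ext^c_{A^\opp}(k,A)$ is left torsion, then it is finite-dimensional and $c=d$.
\end{lemma}

\begin{proof}
This module contains a twist of $k$. The functor $\Tor_d^A(k,-)$ is left exact and is nonzero on $k$. So the complex $k\Lot_A\RHom_{A^\opp}(k,A)$ has nonzero cohomology in degree $c-d$. But it is isomorphic to $\RHom_{A^\opp}(k,k)$, so $c=d$. The module $\Ext^d_{A^\opp}(k,A)$ is finitely generated, and being torsion it is finite-dimensional.
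\end{proof}

\begin{proposition}\label{prop:smooth}
If $A$ has finite global dimension, then $\Gamma'$ is left torsion.
\end{proposition}

\begin{proof}
Suppose not. By Lemmas~\ref{lem:extfinite}(3) and~\ref{lem:depth}, the module $\Ext^c_{A^\opp}(k,A)$ is infinite-dimensional, and $k\Lot_AM\neq0$ for some torsion-free injective $M$. Let $e$ be maximal with $\Tor_e^A(k,M)\neq0$. On right torsion modules, the higher Tor functors against $M$ vanish and $\Tor_e^A(-,M)$ is left exact.

Apply the strong form of Lemma~\ref{lem:uniform} to $Y_M$. Since $H^*(\Lambda Y_M)$ has no left torsion, no nonzero class in it vanishes on $K$. So
\[
H^*(K\Lot_AM)\to H^*(\Gamma'\Lot_AM)
\]
is surjective.

Represent $\Gamma'$ by $\tau I$, where $I$ is the minimal injective resolution of the right module $A$. This is a bounded complex of torsion modules that starts in degree $c$. The socle of $H^c(\Gamma')$ is $\Ext^c_{A^\opp}(k,A)$. A chain map representing $\kappa$ has image in a finite-dimensional subcomplex $T\subset\tau I$. In degree $c-e$, the surjectivity above then shows that
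\[
\Tor_e^A(H^cT,M)\to\Tor_e^A(H^c\Gamma',M)
\]
is surjective. But $H^c\Gamma'$ has infinite-dimensional socle, so it contains $H^cT\oplus k(j)$ for some $j$. Left exactness forces $\Tor_e^A(k(j),M)=0$, a contradiction.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:sufficient}. In part (2) the algebra $A$ is Ext-finite in every case. By Proposition~\ref{prop:half}, it suffices to show that $\Gamma'$ is left torsion. Propositions~\ref{prop:noetherian} and~\ref{prop:smooth} do this in cases (a) and (b).

In case (c), put $P=\Rw\pi\Delta$. The map $\Delta\to P$ factors through the left localization $\RQ_A\Delta$. Evaluating $\Id\to\Phi_{\pi\Delta}$ on the objects $\cO(i)$ shows that the composite $\RQ_A\Delta\to P\to\phi P$ is invertible. So $\RQ_A\Delta$ is a retract of $P$, and is right local. Its columns are twists of $E$, so $\RHom_{A^\opp}(k,E)=0$. Hence $\RHom_{A^\opp}(k,A)\cong\RHom_{A^\opp}(k,\Gamma)$. This is left torsion by Lemma~\ref{lem:extfinite}(2), and Lemma~\ref{lem:extfinite}(3) applies.
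\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In both parts (B1) holds by Lemma~\ref{lem:extfinite}. So $(A,B)$ has kernels if and only if (B2) holds.

(1) A Noetherian algebra has a balanced dualizing complex if and only if it has finite cohomological dimension and satisfies $\chi$ on both sides \cite[Theorem 6.3]{VdB}, \cite[Theorem 4.2]{YZ}. Here $\chi$ means that $\Ext^i_A(k,M)$ is finite-dimensional for all $i$ and all finitely generated $M$. This clearly implies (B2).

Conversely, assume (B2). Each $\Ext^i_A(k,A)$ is finite-dimensional. By Lemma~\ref{lem:extfinite}(1), each $H^i(\Gamma)$ vanishes in large weights. Since $\Gamma$ is bounded, the same is true of each $H^i(\Gamma\Lot_AM)$ for finitely generated $M$. It is then true of $\Ext^i_A(k,M)=\Ext_A^i(k,\Gamma\Lot_AM)$. This module also vanishes in small weights and has finite-dimensional pieces, so $\chi$ holds. The other side is symmetric.

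(2) Artin--Schelter regularity means that, on each side, $\RHom_A(k,A)$ is one-dimensional and lies in degree $d$. This implies (B2) by Lemma~\ref{lem:extfinite}(3). Conversely, assume (B2). By Lemma~\ref{lem:depth}, on each side $\RHom_A(k,A)$ is finite-dimensional and lies in degree $d$. Biduality for perfect complexes then makes $\Ext^d_A(-,A)$ an exact duality between finite-dimensional left and right modules. It must take $k$ to a simple module.
\end{proof}

\section{A na\"ive blowup}

Let $k=\mathbf C$. Let $\sigma$ be the automorphism $(x:y:z)\mapsto(x:2y:3z)$ of $\PP^2$, and let $c_n=\sigma^{-n}(1:1:1)$. The numbers $2^i3^j$ are distinct and positive. So on substituting $c_n$ into a nonzero form, one term dominates as $n\to\infty$, and one term dominates as $n\to-\infty$. Hence every curve contains only finitely many $c_n$.

Write $\cI_p$ for the ideal sheaf of a point $p$, and let
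\[
A=\bigoplus_{n\geq0}H^0\big(\PP^2,\cI_{c_0}\cdots\cI_{c_{n-1}}(n)\big)
\]
be the corresponding subalgebra of the twisted homogeneous coordinate ring of $(\PP^2,\cO(1),\sigma)$. It is a domain. We use the following from \cite[Theorem 1.1 and \S\S2--4]{KRS}. The algebra $A$ is Noetherian, and so is the bimodule algebra $\mathcal R$ formed by the sheaves in the display. The category of Noetherian right $A$-modules modulo torsion is equivalent to that of coherent right $\mathcal R$-modules modulo torsion. The opposite of $\mathcal R$ has the same form, with $\sigma^{-1}$ in place of $\sigma$, and the same statement holds for left modules.

Call a sequence $\mathbf p=(p_0,p_1,\dots)$ of distinct points \textbf{general} if each curve contains only finitely many of them. For such a sequence, define the colimit of triangulated categories
\[
\sT(\mathbf p)=\colim\Big(\D^b(\PP^2)\xrightarrow{\Lot\cI_{p_0}}\D^b(\PP^2)\xrightarrow{\Lot\cI_{p_1}}\cdots\Big).
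\]
An object $S$ is given by a complex $S_m$ at some stage $m$. It has images $S_n$ at the later stages, and $\Hom(S,S')=\colim_n\Hom(S_n,S'_n)$.

\begin{lemma}\label{lem:compacts}
Each of $\D(\QGr A)$ and $\D(\QGr A^\opp)$ is compactly generated, and its subcategory of compact objects has the form $\sT(\mathbf p)$ for a general sequence $\mathbf p$. The algebra $A$ has finite cohomological dimension on both sides.
\end{lemma}

\begin{proof}
It suffices to treat one side. Let $\mathsf C$ be the category of Noetherian objects of the quotient category. The points being distinct, products of their ideal sheaves agree with tensor products. So, after twisting by line bundles, a graded $\mathcal R$-module is a sequence of sheaves with maps $\mathcal G_n\otimes\cI_{p_n}\to\mathcal G_{n+1}$, where the $p_n$ run through the orbit. A coherent module is finitely presented, so these maps are invertible for $n\gg0$. It follows that $\mathsf C$ is the colimit of copies of $\coh\PP^2$ along the underived functors $-\otimes\cI_{p_n}$. A sequence in $\mathsf C$ is exact precisely when it is exact at all late stages.

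A coherent sheaf is locally free near $p_n$ for $n\gg0$. So for any bounded complex, the derived and underived transition functors agree from some stage on. This defines an exact functor $\D^b(\mathsf C)\to\sT(\mathbf p)$, which annihilates no nonzero object. Every object of $\sT(\mathbf p)$, and the apex of every roof at a late stage, can be represented by a bounded complex of vector bundles. Hence the functor is essentially surjective and full. A full exact functor that annihilates no nonzero object is faithful, so it is an equivalence.

In particular $\Ext^i$ vanishes on $\mathsf C$ for $i>2$. The quotient category is locally Noetherian, so by Baer's criterion it has global dimension at most $2$. Its derived category is therefore its homotopy category of injectives. The latter is compactly generated, with compact objects $\D^b(\mathsf C)$, by \cite[Proposition 2.3]{Krause}.
\end{proof}

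\begin{proposition}\label{prop:noduality}
For general sequences $\mathbf p$ and $\mathbf q$, there is no $k$-linear exact equivalence $\sT(\mathbf p)^\opp\simeq\sT(\mathbf q)$.
\end{proposition}

\begin{proof}
We first recognize the points intrinsically. Call $S\in\sT(\mathbf p)$ \textbf{small} if its support is not all of $\PP^2$. For small $S$, the natural maps $S_{n+1}\to S_n$ are invertible for $n\gg0$. So the small objects form a category equivalent to the subcategory of $\D^b(\PP^2)$ of complexes with support of dimension at most one. This category has finite-dimensional graded Hom spaces and Serre functor $-\otimes\omega_{\PP^2}[2]$.

Suppose that $S$ is not small. The cone of $\cO\to\mathbf R\mathcal Hom(\cI_p,\cI_p)$ is $\mathcal Ext^1(\cI_p,\cI_p)[-1]$, which is nonzero and supported at $p$. So the cone of $\RHom(S_m,S_m)\to\colim_n\RHom(S_n,S_n)$ is a direct sum of nonzero terms, one for each $p_l$ with $l\geq m$. Thus $S$ is small if and only if $\bigoplus_i\Hom(S,S[i])$ is finite-dimensional.

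Among the small objects, the shifts of skyscraper sheaves $k(x)$ are those with endomorphism ring $k$, with no negative self-extensions, and on which the Serre functor acts as $[2]$; see \cite[Proposition 2.2]{BO}. All these conditions are self-dual. So an equivalence $\theta\colon\sT(\mathbf p)^\opp\to\sT(\mathbf q)$ would induce a bijection between the shifts of skyscrapers on the two sides.

Let $G\in\sT(\mathbf p)$ be $\cO$ at stage $0$. If $x$ occurs in $\mathbf p$, then near $x$ the complex $G_n$ is eventually $\cI_x$; otherwise it is $\cO$. Therefore
\begin{equation}\label{eq:source}
\sum_i\dim\Hom(G,k(x)[i])\,t^i\ \in\ \{\,2+t,\ 1\,\}.
\end{equation}
The object $G'=\theta G$ is not small. Represent it by a complex at some stage. On a dense open set, this complex is locally a sum of shifts of $\cO$, with Poincar\'e polynomial $h(t)$, say. Take $y=q_n$ with $n\gg0$. The groups $\Ext^i(k(y),\cI_y)$ have dimensions $0,1,2$ for $i=0,1,2$, so
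\begin{equation}\label{eq:target}
\sum_i\dim\Hom(k(y),G'[i])\,t^i=h(t)\,(t+2t^2).
\end{equation}
Since $k(y)$ is the image of a shift of some $k(x)$, the polynomials \eqref{eq:source} and \eqref{eq:target} agree up to a power of $t$. But the second vanishes at $t=-1/2$, and the first does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
For $B=k[t]$, inverting $t$ gives $\QGr B\simeq\operatorname{Mod}k$ and $\QGr A^\opp\otimes B\simeq\QGr A^\opp$. Let $\sT(\mathbf p)$ and $\sT(\mathbf q)$ be the compact objects of $\D(\QGr A)$ and of $\D(\QGr A^\opp)$, as in Lemma~\ref{lem:compacts}. By Theorem~\ref{thm:dg}, the compact objects of $\RHomc(\dD(\QGr A),\dD(k))$ form the category $\sT(\mathbf p)^\opp$. A quasi-equivalence preserves compact objects, so it would contradict Proposition~\ref{prop:noduality}.
\end{proof}

Two questions remain open here. A positive answer to the first would remove the case distinction from Theorem~\ref{thm:main}(2). A positive answer to the second would remove the dimension hypothesis from Corollary~\ref{cor:main}(1); it is a special case of the question whether every Noetherian connected graded algebra has finite cohomological dimension.

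\begin{question}
If $(A,B)$ has kernels and $\dim_kB=\infty$, must $A$ be balanced, assuming only that it is finitely generated?
\end{question}

\begin{question}
Does every balanced Noetherian algebra have finite cohomological dimension?
\end{question}

\end{document}
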